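\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ex}{ex}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Robustness, multistationarity, and multistability]{Absolute concentration robustness, multistationarity, and multistability in bimolecular networks: Sharp conditions for coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaihnsa, Nguyen, and Shiu gave lower bounds on the size of an at-most-bimolecular reaction network that has both absolute concentration robustness (ACR) and nondegenerate multistationarity. We find the exact minimum number of reactions, and of reactant complexes, for every number $n$ of species and every dimension $s$. It is $n+2$ when $s=n$, and $\max\{s+1,\lceil n/2\rceil+1,n-2s+4\}$ otherwise. We also show that at least $\max\{s,\lceil n/2\rceil\}+3$ complexes are needed, which is tight for $n\le 4s-7$. Finally, we settle the conjecture of the same authors that their bounds increase when multistationarity is replaced by multistability. The minima are then $3$ species, dimension $3$, $5$ reactant complexes, and $6$ complexes, so the conjecture holds for all of these quantities except the number of species. The proofs combine sign conditions on quadratic vector fields with a graph whose edges are the reactant complexes.
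\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A species of a mass-action system has \emph{absolute concentration robustness} (ACR) when all positive steady states assign it the same concentration~\cite{SF}. A system is \emph{multistationary} when some compatibility class contains two positive steady states, and \emph{multistable} when it contains two stable ones. A cell, or a designer of synthetic circuits, may need one network to hold one concentration fixed while others switch. This raises the following question.

\begin{question}\label{q:main}
How small can an at-most-bimolecular network be if it combines ACR with multistationarity, or with multistability?
\end{question}

For multistationarity, the question was posed by Kaihnsa, Nguyen, and Shiu~\cite{KNS}. Their main theorem states that ACR and nondegenerate multistationarity together require $3$ species, dimension $2$, $3$ reactant complexes, and $5$ complexes. For a network with $n$ species and dimension $s$, they showed that $s+1$ reactant complexes are required, and $n+2$ if $s=n$. The families with which they attain these last two bounds are not bimolecular in general, and they asked whether bimolecular networks without catalysts can attain the bound $s+1$. They also conjectured that the bounds on species, dimension, reactant complexes, and complexes all increase strictly when multistability is required~\cite[Section~6]{KNS}. To our knowledge, these bounds have not been improved and the conjecture has remained open.

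Our first result gives the exact minimum number of reactions for every possible pair $(n,s)$. Let
\[
\rho(n,s)~:=~
\begin{cases}
n+2 & \text{if } s=n,\\
\max\{\,s+1,~\lceil n/2\rceil+1,~n-2s+4\,\} & \text{if } s<n.
\end{cases}
\]

\begin{theorem}[Main result on multistationarity]\label{thm:main-mss}
Let $G$ be an at-most-bimolecular network with $n$ species and dimension $s$. If some mass-action system $(G,\kappa)$ has ACR and is nondegenerately multistationary, then $G$ has:
\begin{enumerate}
\item at least $\rho(n,s)$ reactant complexes (and so at least $\rho(n,s)$ reactions), and
\item at least $\max\{s,\lceil n/2\rceil\}+3$ complexes.
\end{enumerate}
Conversely, let $n\ge3$ and $2\le s\le n$. Then some such network has exactly $\rho(n,s)$ reactions. If $n\le 4s-7$ or $n=4s-5$, then some such network attains the bound in~(2).
\end{theorem}

In particular, bimolecular networks attain the bound $s+1$ exactly when $s<n\le 2s$ and $(n,s)\ne(4,2)$, and they do so without catalysts (Corollary~\ref{cor:question}). Our second result treats multistability in every dimension. Stability always means exponential stability within the compatibility class.

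\begin{theorem}[Main result on multistability]\label{thm:main-stab}
Let $G$ be an at-most-bimolecular network of dimension $s$. If some mass-action system $(G,\kappa)$ has ACR and is multistable, then $G$ has:
\begin{enumerate}
\item dimension $s\ge3$,
\item at least $\max\{5,s+1\}$ reactant complexes, and
\item at least $s+3$ complexes.
\end{enumerate}
Conversely, for every $s\ge 3$, there is such a network with $\max\{5,s+1\}$ reactions, and there is such a network with $s$ species and $s+3$ complexes.
\end{theorem}

The overall minima are therefore as follows.
\begin{center}
\begin{tabular}{l|ccccc}
ACR together with & species & dimension & reactants & reactions & complexes\\ \hline
nondegenerate multistationarity \cite{KNS} & 3&2&3&3&5\\
multistability (Theorem~\ref{thm:main-stab}) & 3&3&5&5&6
\end{tabular}
\end{center}
Thus the conjecture of~\cite{KNS} is true for the dimension, the reactant complexes, and the complexes, and false for the species. Once $s\ge4$, multistability costs no more reactions or complexes than multistationarity does in the same dimension.

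Small networks have been studied extensively for each property separately. Wilhelm~\cite{Wilhelm} found a minimal bistable network, on which one of our examples is based. Banaji, Boros, and Hofbauer analyzed quadratic networks with three reactions~\cite{BBH3} and planar ones with four~\cite{BBH4}. Banaji and Feliu~\cite{BF} bounded the number of steady states of networks with few reactions or reactants. For zero-one networks, minimal multistable networks are found in~\cite{JTZ,TZ}, and ACR in non-redundant networks of dimension at most two is classified in~\cite{ST}. That classification concerns generic rate constants. Our lower bounds, like those of~\cite{KNS}, apply even when ACR occurs for only one choice of rate constants.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:prelim} collects the tools common to both theorems. Theorem~\ref{thm:main-mss} is proved in Section~\ref{sec:mss} and Theorem~\ref{thm:main-stab} in Section~\ref{sec:stab}. Section~\ref{sec:discussion} describes what remains open.

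\section{Background}\label{sec:background}

We mostly follow the terminology of~\cite{KNS}, whose results we cite by their numbers in the arXiv version.

\subsection{Reaction networks}
A \emph{reaction network} $G$ is a finite directed graph without loops. Its vertices, the \emph{complexes}, are vectors $y\in\mathbb Z^n_{\ge0}$, written as sums of \emph{species} $X_1,\dots,X_n$. An edge $y\to y'$ is a \emph{reaction}, with \emph{reactant} $y$, \emph{product} $y'$, and \emph{reaction vector} $y'-y$. Every species occurs in a complex, and every complex in a reaction. We write $m$ for the number of complexes and $j$ for the number of distinct reactants.

The reaction vectors span the \emph{stoichiometric subspace} $S$, and $s=\dim S$ is the \emph{dimension} of $G$. Vectors in $S^\perp$ are \emph{conservation laws}. A species $X_i$ is \emph{constant} if $\xi_i=0$ for all $\xi\in S$. The unit vectors are $e_1,\dots,e_n$. When species are named $A,B,\dots$, we use these letters as indices and write $a,b,\dots$ for the concentrations.

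\emph{All networks in this article are bimolecular} (short for at-most-bimolecular): the coordinates of each complex sum to at most $2$. With the dummy symbol $X_0:=0$, each complex has the form $X_i+X_l$ with $0\le i,l\le n$. We regard it as an edge, or as a loop if $i=l$.

\begin{definition}[The graphs $H$ and $K$]
The graphs $H$ and $K$ have vertex set $\{X_0,\dots,X_n\}$. The edges of $H$ are the reactants of $G$, and the edges of $K$ are all the complexes of $G$. The \emph{excess} $\ex(\Gamma)$ of a graph $\Gamma$ is twice its number of edges minus its number of non-isolated vertices. Equivalently, it is the sum of $\deg-1$ over the non-isolated vertices, where loops count twice.
\end{definition}

\subsection{Mass-action systems}
Given positive rate constants $\kappa$, the \emph{mass-action system} $(G,\kappa)$ is
\[
\dot x~=~f(x)~:=~\sum_{\text{reactants }y}x^yN_y,
\qquad\text{where}\quad N_y:=\sum_{y\to y'}\kappa_{y\to y'}\,(y'-y).
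\]
We use the following sign conditions throughout:
\begin{equation}\label{eq:signs}
(N_y)_i\ge0\ \text{ if } y_i=0,
\qquad\qquad
(N_y)_i\le 0\ \text{ if } y=2X_i .
\end{equation}
In particular, $f_i|_{x_i=0}$ has nonnegative coefficients. We write $f^{(2)}$ for the homogeneous quadratic part of $f$ and $J(x)$ for its Jacobian matrix, and we set $\Delta(x):=\det(J(x)|_S)$.

The \emph{compatibility classes} are the sets $(x+S)\cap\R^n_{\ge0}$. A \emph{steady state} is a zero $x$ of $f$. It is \emph{nondegenerate} if $\Delta(x)\ne0$. It is \emph{stable} if all eigenvalues of $J(x)|_S$ have negative real part, and then $\Delta(x)$ has sign $(-1)^s$. The system is \emph{multistationary}, \emph{nondegenerately multistationary}, or \emph{multistable} if some class contains two positive steady states, two nondegenerate ones, or two stable ones, respectively.

\subsection{Deficiency and absolute concentration robustness}
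Let $\varphi_y(x)$ be the total rate of the reactions into the complex $y$ minus the total rate of those out of it. Then $f=\sum_y\varphi_y\,y$, and $\varphi=A_\kappa\,(x^y)_y$ for an $m\times m$ matrix $A_\kappa$.

The connected components of $G$ are its \emph{linkage classes}. If there are $\ell$ of them, the \emph{deficiency} is $\delta=m-\ell-s$. It is the dimension of the space of vectors $(c_y)$ that satisfy $\sum c_y\,y=0$ and sum to zero on each linkage class. The deficiencies $\delta_i$ of the linkage classes satisfy $\sum\delta_i\le\delta$, with equality exactly when $S$ is the direct sum of their stoichiometric subspaces.

\begin{lemma}[Classical results]\label{lem:classical}~
\begin{enumerate}
\item {\rm\cite{FH}} The dimension of $\ker A_\kappa$ is the number of terminal strong components of $G$, and vectors in $\ker A_\kappa$ vanish outside these components.
\item {\rm\cite{HJ}} If $\varphi(x)=0$ for some positive $x$, then $(G,\kappa)$ is not multistationary.
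\item {\rm\cite{Feinberg}} If all $\delta_i\le1$, if $\sum\delta_i=\delta$, and if each linkage class has exactly one terminal strong component, then $(G,\kappa)$ is not multistationary.
\end{enumerate}
\end{lemma}

\begin{definition}[ACR]
The system $(G,\kappa)$ has \emph{ACR} in the species $Z$, with \emph{ACR-value} $\alpha$, if it has a positive steady state and all its positive steady states satisfy $z=\alpha$.
\end{definition}

\begin{lemma}[{\cite[Lemma 3.20 and Theorem 5.1]{KNS}}]\label{lem:KNS}
Let $(G,\kappa)$ be nondegenerately multistationary. Then $s\ge2$. If, in addition, $(G,\kappa)$ has ACR and $s=n$, then $j\ge n+2$.
\end{lemma}

\section{Results on steady states and nondegeneracy}\label{sec:prelim}

\subsection{Networks of any dimension}
The bound in part~(1) of the next lemma is that of~\cite[Theorem~5.5]{KNS}.

\begin{lemma}[Nondegenerate steady states]\label{lem:basic}
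Let $x$ be a nondegenerate positive steady state of $(G,\kappa)$.
\begin{enumerate}
\item The vectors $N_y$ span $S$, and $j\ge s+1$.
\item Every species occurs in a reactant. If a nonconstant species $X_i$ occurs in only one reactant $y$, then $(N_y)_i<0$, and $(N_{\tilde y})_i>0$ for some other reactant $\tilde y$.
\item Every class near that of $x$ contains a steady state near $x$. Hence an ACR species is nonconstant.
\item If $x+u$ is another steady state in the class of $x$, then $v:=f^{(2)}(u)$ is a nonzero vector in $S$, and
\begin{equation}\label{eq:line}
f(x+tu)=t(t-1)\,v\qquad\text{for all }t\in\R .
\end{equation}
In particular, $\Delta(x+u/2)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The span of the $N_y$ lies in $S$ and contains $J(x)S=S$. The relation $\sum x^yN_y=0$ now gives~(1). A species that occurs only in products would have $f_i(x)>0$. The rest of~(2) follows from the same relation, from~\eqref{eq:signs}, and from~(1). Part~(3) is the implicit function theorem. For~(4), the quadratic $f(x+tu)$ vanishes at $t=0,1$ and has leading coefficient $v$. Differentiating gives $J(x)u=-v$, so $v\neq0$, and also $J(x+u/2)u=0$.
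\end{proof}

\begin{lemma}[Rescaling]\label{lem:scaling}
Assume that $(G,\kappa)$ has ACR in $Z$. Then $X_0$ is not isolated in $H$, the species $Z$ lies in no bipartite component of $H$ that avoids $X_0$, and $j\ge n/2+1$.
\end{lemma}

\begin{proof}
A rescaling of the concentrations that multiplies all reactant monomials by a common factor preserves steady states, so it cannot change $z$. If $X_0$ were isolated, we could multiply all concentrations by $t$. On a bipartite component that avoids $X_0$, we can multiply one side by $t$ and the other by $1/t$. This proves the first two claims.

Every species occurs in a reactant, because a positive steady state exists. Thus $H$ has no isolated vertex, and $\ex(H)=2j-n-1$. If this is $0$, then $H$ is a perfect matching. We could then multiply the concentration of the neighbor of $X_0$ by $t^2$ and all others by $t$. So $\ex(H)\ge1$.
\end{proof}

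The next lemma extends the deficiency count in~\cite[Theorem~4.9]{KNS}.

\begin{lemma}[Deficiency]\label{lem:deficiency}
If $(G,\kappa)$ is nondegenerately multistationary, then $\sum\delta_i<\delta$ or some $\delta_i\ge2$. Consequently, $\delta\ge1$ and $m\ge s+3$.
\end{lemma}

\begin{proof}
Suppose that $\sum\delta_i=\delta$ and all $\delta_i\le1$, and let $x$ be a nondegenerate positive steady state. The subspace $S$ is the direct sum of the subspaces $S_i$ of the linkage classes. So $x$ is a steady state of each linkage class, and by Lemma~\ref{lem:basic}(1) the $N_y$ from the $i$-th class span $S_i$.

Form the matrix with one column $N_y$ for each complex of this class, where $N_y=0$ if $y$ is not a reactant. Its kernel has dimension $1+\delta_i\le2$. This kernel contains the positive vector $(x^y)$, and it contains the kernel of the corresponding block of $A_\kappa$. If the class had at least two terminal strong components, the two kernels would coincide by Lemma~\ref{lem:classical}(1). Every complex of the class would then be terminal, although the class is connected, which is impossible. So Lemma~\ref{lem:classical}(3) applies and contradicts multistationarity.

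It follows that $\delta\ge1$ and $(\ell,\delta)\neq(1,1)$. Hence $m-s=\ell+\delta\ge3$.
\end{proof}

\subsection{Two-dimensional networks}
ACR constrains all compatibility classes at once. In dimension two, this forces a factorization.

\begin{lemma}[Factorization]\label{lem:factor}
Let $s=2$, and let $(G,\kappa)$ have ACR in $Z$ with ACR-value $\alpha$. Let $x$ and $x'=x+u$ be distinct nondegenerate positive steady states in one class, and put $v=f^{(2)}(u)$. If $\omega\notin S^\perp$ and $\omega\cdot v=0$, then
\[
\omega\cdot f=(z-\alpha)L
\]
for a nonzero polynomial $L$ of degree at most $1$. Up to a nonzero scalar, $L$ does not depend on $\omega$. The products $\Delta(x)\Delta(x')$ and $L(x)L(x')$ have opposite signs.
\end{lemma}

\begin{proof}
Since $Z$ is nonconstant, $u$ spans $\{\xi\in S:\xi_Z=0\}$. Let $p$ be a point near $x$ with $p_Z=\alpha$. By Lemma~\ref{lem:basic}(3), the class of $p$ contains steady states near $x$ and near $x'$. By ACR, both lie on the line $p+\R u$. As in~\eqref{eq:line}, $f$ takes values in $\R v$ on this line. So $\omega\cdot f$ vanishes on an open subset of the hyperplane $z=\alpha$, and it is divisible by $z-\alpha$. It is nonzero by Lemma~\ref{lem:basic}(1), and the restriction of $\omega$ to $S$ is unique up to scaling.

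Choose $u'\in S$ with $u'_Z=1$, and $\omega'$ with $\omega'\cdot v=1$. Use the basis $u,u'$ in the domain and the coordinates $\omega',\omega$ in the target. Then $J(x+tu)|_S$ is triangular, with diagonal entries $2t-1$ and $L(x+tu)$. Setting $t=0$ and $t=1$ gives the last claim.
\end{proof}

\subsection{Enlarging a network}
We need a standard fact on fast and slow variables. A matrix is \emph{Hurwitz} if all its eigenvalues have negative real part.

\begin{lemma}[Fast variables]\label{lem:fast}
Consider a polynomial system $\dot p=g(p,q)$, $\dot q=h(p,q)+\varepsilon^{-1}M(p,q)\,q$, where $M$ is a square matrix. Assume that $g(p^*,0)=0$ and that $P_0:=\partial_pg(p^*,0)$ and $M_0:=M(p^*,0)$ are invertible. For small $\varepsilon>0$, there is a nondegenerate steady state $(p^*,0)+O(\varepsilon)$. It is stable if $P_0$ and $M_0$ are Hurwitz.
\end{lemma}

\begin{proof}
Apply the implicit function theorem to $(g,\varepsilon h+Mq)$ at $\varepsilon=0$. At the resulting steady state, the Jacobian matrix is
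\[
\begin{pmatrix}P_0+O(\varepsilon)&O(1)\\O(1)&\varepsilon^{-1}M_0+O(1)\end{pmatrix}.
\]
Its eigenvalues are $\lambda+o(1)$ and $\varepsilon^{-1}(\mu+o(1))$, where $\lambda$ and $\mu$ run over the eigenvalues of $P_0$ and $M_0$.
\end{proof}

In the following operations, $Q,Q',A,B,C,D$ are new species. The table lists the increase in $n$, in $s$, in the number of reactions, and in $m$.
\begin{center}
\begin{tabular}{ll|cccc}
&&$n$&$s$&reactions&$m$\\ \hline
(E1)& replace $y\to y'$ by $y\to Q\to y'$ &1&1&1&1\\
(E2)& replace $y\to y'$ by $y\to Q+Q'\to y'$ &2&1&1&1\\
(E3)& add $A+B\rightleftarrows C+D$ &4&1&2&2
\end{tabular}
\end{center}
It is known that (E1) and (E2) preserve nondegenerate and stable steady states~\cite{FW,BP,Banaji}. We give the short argument because we must keep ACR for the same rate constants.

\begin{lemma}[Enlargements]\label{lem:enlarge}
Each of (E1)--(E3) preserves the existence of rate constants with ACR and nondegenerate multistationarity. The same holds for ACR and multistability.
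\end{lemma}

\begin{proof}
Operation (E3) takes the product with a system that has a stable positive steady state. For (E2), let the first new reaction keep the rate constant $k$ of $y\to y'$, and give the second the rate constant $1/\varepsilon$. With $p:=x+q\,y'$, the new system is
\[
\dot p=f(x),\qquad \dot q=\dot q'=kx^y-qq'/\varepsilon .
\]
Its positive steady states project to those of $f$, so ACR persists. Consider the class in which $q'=1+q$ and $p$ lies in the affine span of the original class. There Lemma~\ref{lem:fast} applies with $M_0=-1$, and the resulting steady states have $q>0$. For (E1), replace $q'$ by $1$.
\end{proof}

\section{Main results on multistationarity}\label{sec:mss}

By Lemmas~\ref{lem:KNS} and~\ref{lem:basic}--\ref{lem:deficiency}, two lower bounds in Theorem~\ref{thm:main-mss} remain: $j\ge n-2s+4$ and $m\ge n/2+3$. We prove them in Sections~\ref{sec:reactants} and~\ref{sec:complexes}, and we prove tightness in Section~\ref{sec:tight}.

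\subsection{Networks with few reactants}\label{sec:reactants}
Fix a positive steady state $x$. Let $H_0,H_1,\dots$ be the components of $H$, where $X_0\in H_0$. A reaction \emph{belongs} to the component that contains its reactant. For $a\ne b$, draw an \emph{arrow} from $H_a$ to $H_b$ if a reaction of $H_a$ produces a species of $H_b$. Define
\[
\sigma_a(\xi):=\sum_{X_i\in H_a,\ i\geq 1}\xi_i,
\qquad
\Phi_a:=\sum_{y\in H_a}x^yN_y .
\]
Then $\sum_a\Phi_a=0$. For $b\ne a$, the entries of $\Phi_b$ on $H_a$ are nonnegative, and $\sigma_a(\Phi_b)>0$ exactly when there is an arrow from $H_b$ to $H_a$.

\begin{lemma}[Decomposition]\label{lem:decomp}
The network $G$ is a union of subnetworks $G^0,G^1,\dots$ on disjoint sets of species, with the following properties.
\begin{enumerate}
\item $G^0$ consists of the reactions of the components reachable from $H_0$ by arrows.
\item For $k\ge1$, $G^k$ consists of the reactions of a set of mutually reachable components, and all its complexes have exactly two molecules.
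\item Choose a root component of $G^k$, namely $H_0$ if $k=0$ and any component otherwise. The matrix $(\sigma_a(\Phi_b))$, indexed by the other components of $G^k$, is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a set of components that omits $H_0$ and that no arrow enters. Reactions outside $U$ do not change $\sum_{a\in U}\sigma_a$. Reactions of $U$ do not increase it, because their reactants consist of two molecules of $U$. Since $f(x)=0$, no reaction changes it. So the products of the reactions of $U$ also consist of two molecules of $U$, and no arrow leaves $U$.

Now take a component that is not reachable from $H_0$, and let $U$ consist of the components from which it is reachable. As no arrow leaves $U$, every component that it reaches also reaches it. This proves (1) and (2).

For (3), let $(\lambda_b)$ lie in the kernel, and set $\lambda_b=0$ at the root. For each non-root $a$ we have
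\[
\sum_{b\ne a}(\lambda_b-\lambda_a)\,\sigma_a(\Phi_b)=0.
\]
If $\lambda$ attains its maximum at such an $a$, then it also attains it at the tail of every arrow into $H_a$. Hence it attains it at the root. The same holds for the minimum, so $\lambda=0$.
\end{proof}

This decomposition gives the bound $j\geq n-2s+3$ by a direct count. The next two lemmas exclude the two cases of equality.

\begin{lemma}[When $H_0$ is a tree]\label{lem:one-tree}
Assume that $G=G^0$ is two-dimensional, that $H_0$ is a tree, and that $H$ has another component $H_1$. If $(G,\kappa)$ has ACR, then it is not nondegenerately multistationary.
\end{lemma}

\begin{proof}
Suppose otherwise, and use the notation of Lemma~\ref{lem:factor}. Every monomial of $(z-\alpha)L$ comes from a reactant. There is no loop at $X_0$, so $L$ has no constant term. For each variable $x_i$ in $L$, both $X_i$ and $X_i+Z$ are therefore reactants. As $H_0$ is a tree, $L$ is a multiple of a single variable $w$, and $W\ne Z$. Thus $W,Z\in H_0$, and
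\[
\omega\cdot N_W\ne0,\qquad \omega\cdot(N_W+\alpha N_{W+Z})=0,\qquad \omega\cdot N_y=0\ \text{ for } y\ne W,\ W+Z .
\]

Put $\Phi=\Phi_1$ and $\sigma=\sigma_1$. The entries of $\Phi$ are nonnegative outside $H_1$. They are nonpositive on $H_1$, because $\Phi=-\sum_{b\neq1}\Phi_b$. Also $\sigma(\Phi)<0$, because an arrow enters $H_1$. Since $\omega\cdot\Phi=0$, we have $\R\Phi=\R v$, and $\Phi,N_W$ is a basis of $S$. Moreover, $N_W+\alpha N_{W+Z}=-k\Phi$ for some $k$, and applying $\sigma$ shows that $k\ge0$. Comparing signs in this equation gives
\[
(N_W)_i=0\qquad\text{for } X_i\notin H_1\cup\{W,Z\}.
\]
We also have $(N_W)_W\le0$. Otherwise $W\to2W$ is a reaction, so $u$ is parallel to $e_W$. Then $v=0$, because $2W$ is not a reactant.

Now consider $\tilde u:=(N_W)_Z\,\Phi-\Phi_Z\,N_W$. The numbers $(N_W)_Z$ and $\Phi_Z$ are nonnegative, and they are not both zero, since $Z$ is nonconstant. As $\tilde u_Z=0$, the vector $\tilde u$ is a nonzero multiple of $u$. By the signs found above, its entries are nonpositive on $H_1$ and nonnegative elsewhere. On the other hand, $\sigma(N_y)\le0$ for $y\in H_1$, and $\sigma(N_y)\ge0$ for all other $y$. So every term of $\sigma(f)$ is nondecreasing in the direction $\tilde u$ on the positive orthant. But $\sigma(f(x+tu))=t(t-1)\sigma(v)$ with $\sigma(v)\ne0$, and this is not monotone on $[0,1]$.
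\end{proof}

The second lemma uses a determinant expansion of the kind familiar from injectivity criteria~\cite{CF}.

\begin{lemma}[Three trees]\label{lem:three-trees}
Assume that $G=G^1$ is two-dimensional and has exactly three components $H_1,H_2,H_3$, all of them trees. Then $(G,\kappa)$ is not nondegenerately multistationary.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decomp}, any two of the $\Phi_a$ are independent, the map $(\sigma_1,\sigma_2,\sigma_3)$ is injective on $S$, and $\sigma_1+\sigma_2+\sigma_3$ vanishes on $S$. For each $a$, let $\xi^a$ be either $\Phi_a$ or a reaction vector of $H_a$. The matrix $(\sigma_a(\xi^b))$ has nonnegative off-diagonal entries and zero column sums. It therefore has a nonzero nonnegative kernel vector (a stationary distribution), which gives
\begin{equation}\label{eq:three}
\lambda_1\xi^1+\lambda_2\xi^2+\lambda_3\xi^3=0,\qquad \lambda\ge0,\quad\lambda\ne0 .
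\end{equation}

Let $\xi$ be a reaction vector of $H_1$, and apply~\eqref{eq:three} to $\xi,\Phi_2,\Phi_3$. Then $\lambda_1>0$, so $\xi_i\le0$ for all $X_i\in H_1$. The same holds for the other components.

Next let $\xi'$ be a reaction vector of $H_2$, and apply~\eqref{eq:three} to $\xi,\xi',\Phi_3$. Then $(\lambda_1,\lambda_2)\ne0$. For $X_i\in H_1$ and $X_l\in H_2$, we get $0\le\lambda_2\xi'_i\le\lambda_1|\xi_i|$ and $0\le\lambda_1\xi_l\le\lambda_2|\xi'_l|$. It follows that
\begin{equation}\label{eq:minor}
\xi_i\xi'_l-\xi_l\xi'_i\ge0 .
\end{equation}
Indeed, if $\lambda_1\lambda_2>0$, multiply the two inequalities. Otherwise $\xi'_i=0$ or $\xi_l=0$.

The image of $J(p)$ lies in the plane $S$, so $\Delta(p)$ is the sum of the principal $2\times2$ minors of $J(p)$. For positive $p$, the Cauchy--Binet formula gives
\[
\Delta(p)=\sum\ \sum_{i<l}\frac{\kappa\kappa'\,p^{\,y+y'}}{p_ip_l}\,(y_iy'_l-y_ly'_i)\,(\xi_i\xi'_l-\xi_l\xi'_i).
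\]
The outer sum is over unordered pairs of reactions, with reactants $y,y'$, reaction vectors $\xi,\xi'$, and rate constants $\kappa,\kappa'$.

We claim that each term is nonnegative. Trees have no loops, so the reactants are zero-one vectors. In a nonzero term we may thus assume, after exchanging $i$ and $l$, that $y_i=y'_l=1$ and $y_ly'_i=0$. If the two reactions belong to different components, then~\eqref{eq:minor} applies. If they belong to the same component, then $\xi_i,\xi_l,\xi'_i,\xi'_l\le0$. In that case $y_l=0$ forces $\xi_l=0$, and $y'_i=0$ forces $\xi'_i=0$, so~\eqref{eq:minor} holds again.

Hence $\Delta$ either vanishes identically or is positive on the whole positive orthant. In the first case all positive steady states are degenerate. In the second, Lemma~\ref{lem:basic}(4) excludes multistationarity.
\end{proof}

\begin{theorem}[Minimum number of reactants]\label{thm:reactants}
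If $(G,\kappa)$ has ACR and is nondegenerately multistationary, then $j\ge n-2s+4$.
\end{theorem}

\begin{proof}
The system is the product of the systems of the $G^k$. Let $n_k,s_k,j_k$ refer to $G^k$, and put $d_k:=j_k-n_k+2s_k$. We must show that $\sum d_k\ge4$.

A component $H_a$ with $a\ge1$ has at most one more species than it has edges, with equality exactly for trees. The component $H_0$ has at most as many species as edges, again with equality exactly for trees.

For $k\ge1$, Lemma~\ref{lem:decomp}(3) shows that $G^k$ has at most $s_k+1$ components. Hence
\[
d_k\ge s_k-1\ge0\qquad(k\ge1).
\]

By Lemma~\ref{lem:scaling}, the ACR species $Z$ belongs to $G^0$. Let $H_1,\dots,H_\tau$ be the trees among the components of $G^0$ other than $H_0$. By the same lemma, $Z$ lies in none of them. The vectors $\Phi_1,\dots,\Phi_\tau$ are independent by Lemma~\ref{lem:decomp}(3). Multiplying the concentrations on $H_a$ by $t_a$ replaces $\Phi_a$ by $t_a^2\Phi_a$. If $\tau=s_0$, the implicit function theorem would let us perturb $z$ and restore $f=0$ by adjusting $t_1,\dots,t_\tau$. This would contradict ACR. So $n_0-j_0\le\tau\le s_0-1$, and
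\[
d_0\ge s_0+1\ge2 .
\]

Some factor $G^k$ is nondegenerately multistationary, and $s_k\ge2$ by Lemma~\ref{lem:KNS}. Suppose that $\sum d_k\le3$. If this factor is $G^0$, then $s_0=2$ and $n_0-j_0=\tau=1$. So $H_0$ is a tree, contrary to Lemma~\ref{lem:one-tree}. If $k\ge1$, then $s_k=2$ and $n_k-j_k=3$. So $G^k$ consists of three trees, contrary to Lemma~\ref{lem:three-trees}.
\end{proof}

\subsection{Networks with few complexes}\label{sec:complexes}

\begin{theorem}[Minimum number of complexes]\label{thm:complexes}
If $(G,\kappa)$ has ACR and is nondegenerately multistationary, then $m\ge n/2+3$.
\end{theorem}

\begin{proof}
Suppose that $2m\le n+5$. By Lemma~\ref{lem:scaling}, $K$ has no isolated vertex, so $\ex(K)=2m-n-1\le4$.

\textbf{Step 1: the graph $K$.}
Since $\delta\ge1$, there is a nonzero vector $(c_y)$ with $\sum c_y\,y=0$ that sums to zero on each linkage class. Let $\Gamma\subseteq K$ be its support, with $\mu$ edges and $\nu$ non-isolated vertices. The relation $\sum c_y\,y=0$ remains true when $X_0$ is counted as a species. So each of the $\nu$ vertices lies on at least two edges of $\Gamma$. Hence $\nu\le\mu$, and
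\[
\mu\le2\mu-\nu=\ex(\Gamma)\le\ex(K)\le4.
\]
If $\mu=4$, then $\Gamma$ is a $4$-cycle. If $\mu\le3$, then $\Gamma$ is a triangle or consists of two loops joined by an edge, and a triangle carries no relation. In both remaining cases $\ex(\Gamma)=4$. So every other edge of $K$ joins two vertices of degree one. We call these other complexes \emph{intermediates}.

The vector $c$ is now unique up to scaling, with entries $(1,-1,1,-1)$ or $(1,-2,1)$, and $\delta=1$. By Lemma~\ref{lem:deficiency}, its support is not contained in one linkage class. Thus $\Gamma$ is a $4$-cycle, and each of two linkage classes contains two adjacent edges of it.

If $X_0\notin\Gamma$, then the last rescaling in the proof of Lemma~\ref{lem:scaling} contradicts ACR. So the edges of $\Gamma$ have the form $A$, $B$, $A+Z$, $B+Z$. Multiplying $a$ and $b$ by $t^2$, and the species of the intermediates by $t$, shows that only $Z$ can have ACR.

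\textbf{Step 2: eliminating the intermediates} (as in~\cite{FW}).
A positive point is a steady state exactly when $\varphi$ is a multiple of $c$ there. In particular, $\varphi_y=0$ for each intermediate $y$. Fix a positive steady state $x$, and consider a linkage class that contains two edges $y_1,y_2$ of $\Gamma$. Each of its intermediates has a directed path to $y_1$ or $y_2$, since otherwise those without such a path would have positive total net inflow at $x$.

The equations $\varphi_y=0$ for these intermediates therefore have a nonsingular $M$-matrix. They express the monomials of the intermediates uniquely as nonnegative linear combinations of the monomials of $y_1$ and $y_2$. None of the combinations is zero, as they are positive at $x$. After substitution, $\varphi_{y_2}=-\varphi_{y_1}=kx^{y_1}-k'x^{y_2}$ with $k,k'\ge0$.

The monomials of the intermediates can be given arbitrary positive values. In any further linkage classes we keep their values at $x$. So a positive triple $(a,b,z)$ extends to a positive steady state exactly when one equation holds. Depending on how $\Gamma$ is split, it is
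\[
(k_1+k_3z)\,a=(k_2+k_4z)\,b
\qquad\text{or}\qquad
(k_1-k_2z)\,a+(k_3-k_4z)\,b=0,
\]
with all $k_i\ge0$. The first equation has a positive solution for one $z>0$, hence for every $z>0$, and this contradicts ACR. In the second, if the two summands are nonzero at $x$, then they have opposite signs. The equation can then be solved for all nearby $z$, again contradicting ACR. If both vanish at $x$, then $\varphi(x)=0$, and Lemma~\ref{lem:classical}(2) contradicts multistationarity.
\end{proof}

\subsection{Tightness of the bounds}\label{sec:tight}
We start from the following networks.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll|cccc}
&&$n$&$s$&reactions&$m$\\ \hline
$G_1$&$A+B\to2Z\to2B,\ \ Z\to A$&3&2&3&5\\
$G_2$&$W\to A+C,\ \ W+Z\to B+D,\ \ C+D\to2W,\ \ A+B\to Z$&6&3&4&8\\
$G_3$&$W+Z\to2W\to A+Z,\ \ A\to2W,\ \ W\to0\to Z$&3&3&5&7\\
$G_4$&$B+W\to Q+Q'\to A\to A+W,\ \ A+Z\to C+D\rightleftarrows B+Z$&8&4&6&7\\
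$G_{5,n}$&$W\to Z,\ \ W+A\to W+Z\to2W,\ \ C_i+Z\to C_i+A$&$n$&2&$n$&$2n-1$
\end{tabular}
\end{center}
In the last row, $n\ge4$ and $1\le i\le n-3$. The network $G_1$ is \cite[Example~4.10]{KNS}; see also \cite[Section~5.1]{BBH3}. The network $G_3$ is a bimolecular modification of \cite[Example~5.2]{KNS}, and $G_{5,n}$ extends the basic network of Shinar and Feinberg~\cite{SF}.

\begin{proposition}[Base networks]\label{prop:base}
Each network in the table has rate constants for which it has ACR in $Z$ and is nondegenerately multistationary.
\end{proposition}

\begin{proof}
In each case we reduce the steady-state equations on one class to a quadratic with two simple roots, both of which give positive steady states. The reduction uses only invertible linear combinations, division by monomials, and elimination of a variable from an equation with nonzero derivative in that variable. So simple roots give nondegenerate steady states. Rate constants are listed in the order of the reactions.

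For $G_1$, take rate constants $1,1,2$. The steady states satisfy $z=1$ and $ab=2$. The class $a+b+z=4$ gives $a=1,2$.

For $G_2$, take all rate constants equal to $1$. The steady states satisfy $z=1$ and $ab=cd=w$. On the class
\[
z+b=\tfrac43,\qquad w+c+d=5,\qquad a-b-c+d=\tfrac{20}3,
\]
we get $b=\frac13$, $a=3w$, $c=w-1$, and $d=6-2w$. The equation $(w-1)(6-2w)=w$ has roots $w=\frac32,2$.

For $G_3$, take rate constants $3,1,1,3,2$. The steady states satisfy $a=w^2$, $z=1$, and $w^2-3w+2=0$.

For $G_4$, take rate constants $1,2,2,2,1,1$. The steady states satisfy $bw=2qq'=2a=2az=cd-bz$, so $z=1$. On the class
\[
z+c=2,\qquad c=d,\qquad q=q',\qquad a+b+c+q=\tfrac{20}9,
\]
we get $c=d=1$, $a=q^2$, $b=1-2q^2$, and $w=2a/b$. The equation $q-q^2=\frac29$ has roots $q=\frac13,\frac23$.

For $G_{5,n}$, take all rate constants equal to $1$. The steady states satisfy $z=1$ and $wa=\sum c_i$. A class with $\sum c_i=2$ and $w+z+a=4$ gives $w=1,2$.
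\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-mss}]
Part~(1) follows from Lemmas~\ref{lem:KNS}, \ref{lem:basic}(1), and~\ref{lem:scaling} and Theorem~\ref{thm:reactants}. Part~(2) follows from Lemma~\ref{lem:deficiency} and Theorem~\ref{thm:complexes}.

For tightness in~(1), apply Lemma~\ref{lem:enlarge} the indicated number of times. The rows cover all pairs with $n\ge3$ and $2\le s\le n$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|ccc|c}
range&start&(E1)&(E2)&(E3)&reactions\\ \hline
$n=s$&$G_3$&$n-3$&0&0&$n+2$\\
$s<n\le2s-1$&$G_1$&$2s-1-n$&$n-s-1$&0&$s+1$\\
$2s\le n\le4s-6$, $n$ even&$G_2$&0&$\frac{4s-6-n}2$&$\frac{n-2s}2$&$\frac n2+1$\\
$2s<n\le4s-5$, $n$ odd&$G_1$&0&$\frac{4s-5-n}2$&$\frac{n-2s+1}2$&$\lceil\frac n2\rceil+1$\\
$n\ge4s-4$&$G_{5,\,n-4s+8}$&0&0&$s-2$&$n-2s+4$
\end{tabular}
\end{center}
The networks in the second and fourth rows have $s+3$ and $\lceil n/2\rceil+3$ complexes, so they attain the bound in~(2). For even $n$ with $2s\le n\le4s-8$, apply (E2) to $G_4$ exactly $(4s-8-n)/2$ times and (E3) exactly $(n-2s)/2$ times. This gives $n/2+3$ complexes. For $n=s$, apply (E1) $n-3$ times to the network of Example~\ref{ex:six} below. This gives $s+3$ complexes.
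\end{proof}

The next corollary answers the question at the end of \cite[Section~5]{KNS}.

\begin{corollary}[Networks with $k$ conservation laws]\label{cor:question}
Let $1\le k\le n-2$. There is a bimolecular network with $n$ species, dimension $n-k$, and $n-k+1$ reactants that admits ACR together with nondegenerate multistationarity if and only if $k\le n/2$ and $(n,k)\ne(4,2)$. In that case it can be chosen so that no species occurs on both sides of a reaction.
\end{corollary}

\begin{proof}
For $s=n-k$, we have $\rho(n,s)=s+1$ exactly when $n\le2s$ and $n\le3s-3$. This is the stated condition. The networks built above for this range come from $G_1$ or $G_2$ by (E1) and (E2), so they have the last property.
\end{proof}

\section{Main results on multistability}\label{sec:stab}

At two stable steady states, $\Delta$ has the same sign. We show that ACR prevents this in dimension two (Section~\ref{sec:dim2}), and in dimension three when there are only four reactants (Section~\ref{sec:four}). Section~\ref{sec:stab-examples} gives the matching examples.

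\subsection{Two-dimensional networks}\label{sec:dim2}

\begin{theorem}[No multistability in dimension two]\label{thm:dim2}
Let $G$ be two-dimensional, and let $(G,\kappa)$ have ACR. If $x\ne x'$ are nondegenerate positive steady states in one class, then $\Delta(x)\Delta(x')<0$. In particular, one of them is a saddle.
\end{theorem}

\begin{proof}
Suppose that $\Delta(x)\Delta(x')>0$. In the notation of Lemma~\ref{lem:factor}, we then have $L(x)L(x')<0$.

\textbf{Step 1: $v_i\ne0$ for every nonconstant species $X_i$.}
Otherwise we may take $\omega=e_i$, so that $f_i=(z-\alpha)L$. If $X_i=Z$, then~\eqref{eq:signs}, applied to $f_Z|_{z=0}$ and to the coefficient of $z^2$, shows that $L$ has no positive coefficient. If $X_i\ne Z$, then $f_i|_{x_i=0}$ has nonnegative coefficients and vanishes when $z=\alpha$. So it is zero, and $L$ is a multiple of $x_i$ (compare \cite[Proposition~3.15]{KNS}). In neither case can $L$ change sign on the positive orthant.

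\textbf{Step 2: there are distinct species $A,B$ with $v_A,v_B>0$, $u_A\ne0$, and $u_Au_B\le0$.}
The line $x+\R u$ meets $\R^n_{\ge0}$ in a segment or a ray. At an endpoint $x+tu$ we have $t(t-1)>0$, and some coordinate $x_i$ with $u_i\ne0$ vanishes. There $f_i\ge0$, so $v_i>0$ by~\eqref{eq:line} and Step~1. For a segment, the two endpoints give $A$ and $B$. For a ray, the endpoint gives $A$, and one of $\pm u$ is nonnegative. Since $u_Z=0$, conditions~\eqref{eq:signs} give $v_Z=f^{(2)}_Z(\pm u)\ge0$, and we take $B=Z$. In both cases $A\ne Z$.

\textbf{Step 3: $f_A\le0$ and $f_B\le0$ on $\Pi:=\{p\in\R^n_{\ge0}:L(p)=0\}$.}
Choose $\omega'$ with $\omega'\cdot v=1$, and put $g=\omega'\cdot f$. On $\Pi$ we have $\omega\cdot f=0$, so $f=g\,v$. It suffices to show that $g\le0$ on $\Pi$.

The set $\Pi$ contains a point $p^0$ strictly between $x$ and $x'$. This point is positive, $p^0_Z=\alpha$, and $g(p^0)<0$ by~\eqref{eq:line}. The hyperplanes $L=0$ and $z=\alpha$ differ, so the positive points with $z\ne\alpha$ are dense in $\Pi$. If $g$ were positive somewhere on $\Pi$, it would be positive at such a point $p^1$. Then $g$ would vanish strictly between $p^0$ and $p^1$. This would be a positive steady state with $z\ne\alpha$, contrary to ACR.

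\textbf{Step 4: $L=l_Aa+l_Bb$ with $l_Al_B<0$.}
Suppose that $L|_{a=0}$ has coefficients of both signs, counting the constant term. Then $\Pi$ contains a point with $a=0$ and all other coordinates positive. By Step~3 and~\eqref{eq:signs}, the polynomial $f_A|_{a=0}$ is zero. So $f_A/a$ is an affine function. It vanishes at $x$ and $x'$, hence on the whole line, which contradicts $v_A>0$.

Thus every pair of coefficients of $L$ with opposite signs includes the coefficient $l_A$ of $a$. In the same way, it includes $l_B$. Such a pair exists, so $l_Al_B<0$. Any third nonzero coefficient would form another such pair, so there is none.

\textbf{Step 5: conclusion.}
Take $\omega=e_A/v_A-e_B/v_B$. Then $\omega\cdot v=0$, and $\omega\cdot u\ne0$ by Step~2. So
\begin{equation}\label{eq:AB}
\frac{f_A}{v_A}-\frac{f_B}{v_B}=(z-\alpha)(l_Aa+l_Bb).
\end{equation}

Assume that $l_A<0$. By~\eqref{eq:AB} and~\eqref{eq:signs}, the coefficient of $a$ in $f_A$ is positive. The constant term and the coefficient of $b$ are nonnegative. Take $(a,b)=\varepsilon(|l_B|,|l_A|)$ and all other coordinates zero. This point lies in $\Pi$, and $f_A>0$ there for small $\varepsilon>0$. This contradicts Step~3.

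Assume that $l_A>0>l_B$. If $B=Z$, then the coefficient of $z^2$ is negative on the right side of~\eqref{eq:AB} and nonnegative on the left. So $B\ne Z$. The coefficient of $az$ in $f_A$ is then positive, and those of $z$, $bz$, and $z^2$ are nonnegative. Take $(a,b)=(|l_B|,|l_A|)$, $z$ large, and all other coordinates zero. This point lies in $\Pi$ and has $f_A>0$, which again contradicts Step~3.
\end{proof}

\subsection{Networks with four reactants}\label{sec:four}
When $j=s+1$, the positive steady states are defined by binomials; see \cite[Proposition~3.1]{KNS} and~\cite{BF}. In dimension three, ACR reduces the problem to the intersection of two conics in a plane. We show that two intersections of the same sign force a conservation law that bimolecular reactions cannot respect.

\begin{theorem}[No multistability with four reactants]\label{thm:four}
Let $G$ be three-dimensional with exactly four reactants, and let $(G,\kappa)$ have ACR. If $x\ne x'$ are nondegenerate positive steady states in one class, then $\Delta(x)\Delta(x')<0$.
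\end{theorem}

\begin{proof}
Suppose that $\Delta(x)\Delta(x')>0$. Let $Z$ be the ACR species, and let $S_0:=\{\xi\in S:\xi_Z=0\}$. This is a plane, and it contains $u:=x'-x$.

\textbf{Step 1: two conics.}
Up to scaling, $\sum x^yN_y=0$ is the only linear relation among the four vectors $N_y$. Hence
\begin{equation}\label{eq:indep}
\text{any three of the vectors $N_y$ are linearly independent.}
\end{equation}
Also, a positive point $p$ is a steady state exactly when $\log p-\log x$ is orthogonal to the span $V$ of the differences of reactants. By ACR, $e_Z\in V$. Fix a reactant $y_0$. At a positive steady state $p$, we have
\[
J(p)\,\xi=\sum_{y\ne y_0}p^y\,\big((y-y_0)\cdot(\xi/p)\big)\,N_y,
\]
where $\xi/p$ is taken coordinatewise. So $\dim V=3$, and the reactants are affinely independent.

Call two binomials $g_1,g_2$ \emph{admissible} if they have degree at most $2$, vanish at $x$, and have exponent differences $\nu_1,\nu_2$ such that $e_Z,\nu_1,\nu_2$ is a basis of $V$. They then vanish at every positive steady state $p$. There $dg_i(p)\xi$ is a nonzero multiple of $\nu_i\cdot(\xi/p)$, and the sign of the factor does not depend on $p$. By the formula for $J$, the determinant of $(dg_1,dg_2)$ on $S_0$ is nonzero and has the same sign at $x$ and $x'$.

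Write $g_i(x+tu)=k_i\,t(1-t)$, where $k_i=-g_i^{(2)}(u)$. Then $(k_1,k_2)\ne0$. Put $h=k_1g_2-k_2g_1$, which vanishes on the line $x+\R u$. In a basis $u,u'$ of $S_0$, the determinant at $x+tu$ equals $(1-2t)\,dh(x+tu)u'$. So the last factor changes sign on $[0,1]$. Hence there is a point $p$ between $x$ and $x'$ with $dh(p)|_{S_0}=0$. This has two consequences for every admissible pair.
\begin{enumerate}[(a)]
\item Some conservation law agrees with $\nabla h(p)$ in all coordinates except possibly $Z$.
\item If $k_i=0$, then $dg_i(p)|_{S_0}=0$, whereas $dg_i(x)|_{S_0}\neq0$. In particular, neither $g_i$ is affine on $x+S_0$.
\end{enumerate}

\textbf{Step 2: the possible reactants.}
Put $e_0:=0$. The space $V$ contains no vector $e_i-e_l$ with $i\neq l$ other than $\pm e_Z$. Such a vector would give an admissible pair with $g_1$ affine, contrary to~(b). So two edges of $H$ that meet have the form $X_i$ and $X_i+Z$, and two loops can only be $0$ and $2Z$. By affine independence, at most one pair of edges meets. If no two edges meet, then $e_Z\in V$ forces both $0$ and $2Z$ to be reactants. The reactants are therefore of one of three types, where different letters denote different species:
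\begin{enumerate}[(I)]
\item two of $0$, $Z$, $2Z$, together with $A+B$ and $C+D$;
\item $W$, $W+Z$, $A+B$, $2C$;
\item $W$, $W+Z$, $A+B$, $C+D$.
\end{enumerate}
By Lemma~\ref{lem:basic}(2), there are no other species.

\textbf{Step 3: type (I).}
Take $g_1=ab-\beta$ and $g_2=cd-\gamma$. By (b), $A,B,C,D$ are nonconstant. The product $ab$ is the same at $x$ and $x'$. So $k_1=-u_Au_B$ is positive unless $u_A=u_B=0$. In the latter case $\nabla g_1(p)=\nabla g_1(x)$, contrary to (b). Thus $k_1>0$, and likewise $k_2>0$.

By (a), there is a conservation law $\omega$ with $\omega_A,\omega_B>0>\omega_C,\omega_D$. After exchanging the two pairs and negating $\omega$ if necessary, $\omega_Z\le0$. Then~\eqref{eq:signs} and Lemma~\ref{lem:basic}(2) give $\omega\cdot N_{A+B}<0$, which is a contradiction.

\textbf{Step 4: two facts on types (II) and (III).}
In type (II), read $D=C$. Take $g_1=ab-\beta w$ and $g_2=cd-\gamma w$. We claim the following.
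\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item For $X\in\{A,B,C,D\}$, the coordinate $\xi_X$ is not identically zero on $S_0$, and $e_X\notin S$.
\item No conservation law $\omega$ has $\omega_W=-1$ and $\omega_A,\omega_B,\omega_C,\omega_D\ge0$.
\end{enumerate}
The first part of (c) follows from (b). Suppose that $e_D\in S$. As $g_2$ is strictly increasing in $d$, the vector $u$ is not parallel to $e_D$, so $u$ and $e_D$ span $S_0$. The equation $dh(p)e_D=0$ gives $k_1=0$, that is, $u_Au_B=0$. Then $\xi_A$ or $\xi_B$ vanishes on $S_0$, which we have excluded. The same argument applies to $A$, $B$, and $C$.

For (d), call $\omega\cdot y$ the \emph{weight} of the complex $y$. Reactions preserve weight. Let $X$ stand for any of $A,B,C,D$. By (c), $W\to W+X$ is not a reaction. Since $W$ does react to another complex of weight $-1$, we must have $\omega_Z\le0$. By Lemma~\ref{lem:basic}(2), $W+Z$ reacts to a complex without $Z$. The only possible weights of such a complex that are at most $-1$ are $-2$ and $-1$. So $\omega_Z\in\{-1,0\}$.

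If $\omega_Z=-1$, then $W+Z$ can react only to $2W$ or $2Z$, and $e_W-e_Z\in S$. By (c), $W$ cannot react to $Z+X$, so it reacts only to $Z$. If $\omega_Z=0$, then $W$ reacts only to $W+Z$, so $e_Z\in S$. By (c), $W+Z$ then reacts only to $W$. In both cases $N_W$ and $N_{W+Z}$ are parallel, contrary to~\eqref{eq:indep}. This proves (d).

\textbf{Step 5: type (II).}
Now use the admissible pair $g_1=\gamma w-c^2$ and $g_2=ab-(\beta/\gamma)c^2$. Since $g_2$ vanishes at $x$ and $x'$, we find
\[
k_1=u_C^2,\qquad k_2=(\beta/\gamma)u_C^2-u_Au_B=\Big(\sqrt{x_Ax'_B}-\sqrt{x'_Ax_B}\Big)^2 .
\]
If $k_1=0$, then $\nabla g_1(p)=\nabla g_1(x)$. If $k_2=0$, then $(a,b,c)$ stays on one ray along the segment from $x$ to $x'$, so $\nabla g_2(p)$ is a positive multiple of $\nabla g_2(x)$. Both contradict (b). Hence $k_1,k_2>0$, and (a) gives a conservation law with $\omega_A,\omega_B>0$ and $\omega_W=-1$.

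By (d), $\omega_C<0$. The equation $\omega\cdot N_{A+B}=0$ then forces $\omega_Z>0$. Also $\omega_C\ge-1$, since otherwise no other complex would have the weight of the reactant $2C$. So $W$ can react only to $C$, if $\omega_C=-1$, or to $2C$, if $\omega_C=-\frac12$. In the first case, $2C$ can react only to $C+W$ or $2W$. In the second, it can react only to $W$. Either way $N_W$ and $N_{2C}$ are parallel, contrary to~\eqref{eq:indep}.

\textbf{Step 6: a conservation law for type (III).}
We return to the binomials of Step~4. Put $M_y=x^yN_y$, so that $\sum M_y=0$. The $Z$-entry of $M_{W+Z}$ is negative, and the other three $Z$-entries are nonnegative. So there are $\pi_1,\pi_2\ge0$ with $\pi_1+\pi_2\le1$ such that
\[
\xi^1:=-M_{A+B}-\pi_1M_{W+Z},\qquad \xi^2:=-M_{C+D}-\pi_2M_{W+Z}
\]
form a basis of $S_0$. We have $\xi^2_A,\xi^2_B,\xi^1_C,\xi^1_D\le0$. The sum $\xi^1+\xi^2=M_W+(1-\pi_1-\pi_2)M_{W+Z}$ is nonnegative in the coordinates $A,B,C,D$. Together with (c), this shows that the $X$-coordinate of $\lambda\xi^1+\mu\xi^2$ is a fixed positive multiple of
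\begin{equation}\label{eq:theta}
\lambda-\theta_X\mu\quad(X=A,B),\qquad\qquad \mu-\theta_X\lambda\quad(X=C,D),
\end{equation}
for some numbers $\theta_X\in[0,1]$.

Write $u=\lambda\xi^1+\mu\xi^2$. If $u_W=0$, then $u_Au_B<0$ and $u_Cu_D<0$, exactly as in Step~3. By~\eqref{eq:theta}, these give $|\lambda|<|\mu|$ and $|\mu|<|\lambda|$, which is impossible. So, exchanging $x$ and $x'$ if necessary, $u_W>0$. Both $ab$ and $cd$ are then larger at $x'$ than at $x$, and we may name the species so that $u_B,u_D>0$.

The coordinates $\xi_B$ and $\xi_D$ are independent on $S_0$. Otherwise $\theta_B=\theta_D=1$, and they could not both be positive at $u$. Thus $\xi_B,\xi_D,\xi_Z$ are coordinates on $S$, and $\xi_W=\omega_B\xi_B+\omega_D\xi_D+\omega_Z\xi_Z$ on $S$ for some real coefficients. Evaluating at $u$ shows that $\omega_B$ or $\omega_D$ is positive. By symmetry, say $\omega_B>0$. We obtain a conservation law with
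\[
\omega_W=-1,\qquad\omega_A=\omega_C=0,\qquad\omega_B>0,\qquad\omega_D<0,\qquad\omega_Z>0 .
\]
Here $\omega_D<0$ follows from (d), and $\omega_Z>0$ then follows from $\omega\cdot N_{A+B}=0$.

\textbf{Step 7: excluding type (III).}
If $\omega_D=-1$, then $W$ and $C+D$ have weight $-1$, and no complex of this weight involves $B$ or $Z$. So $N_W$ and $N_{C+D}$ have zero $B$- and $Z$-coordinates and are parallel, contrary to~\eqref{eq:indep}. Hence $\omega_D\ne-1$.

Choose a reaction from $W$, and a reaction from $C+D$ whose product omits $D$ (Lemma~\ref{lem:basic}(2)). By (c), the first product omits $W$, so it involves $D$. The second product has negative weight, so it involves $W$. Comparing weights leaves two possibilities, with $X\in\{B,Z\}$:
\begin{align*}
&W\to2D,\quad C+D\to W+X&&(\omega_D=-\tfrac12,\ \omega_X=\tfrac12),\\
&C+D\to2W,\quad W\to D+X&&(\omega_D=-2,\ \omega_X=1).
\end{align*}
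In each line the two reaction vectors are independent and have $A$-coordinate zero. If $X=B$, they span $S_0$, contrary to (c). So $X=Z$, and their $B$-coordinates are zero as well. The nonzero functionals $\xi_A$ and $\xi_B$ on $S$ thus have the same kernel.

By Lemma~\ref{lem:basic}(2), $B$ is produced by a reaction from $W$, $W+Z$, or $C+D$. This reaction must also change $A$, so its product is $A+B$, which has positive weight. But $W$, $W+Z$, and $C+D$ all have weight at most $0$. This contradiction completes the proof.
\end{proof}

\subsection{Minimal multistable networks}\label{sec:stab-examples}
As before, rate constants are listed in the order of the reactions.

\begin{example}[Three species and six complexes]\label{ex:six}
We feed Wilhelm's network~\cite{Wilhelm} through a new species $Z$:
\[
\{B\to2A\to A+B\to B,\quad A\to0\to Z\to A\}.
\]
This network has $n=s=3$ and $m=6$. With rate constants $6,6,1,11,6,1$, the system is
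\[
\dot a=12b-6a^2-ab-11a+z,\qquad \dot b=6a^2-6b,\qquad \dot z=6-z .
\]
The steady states are $(a,a^2,6)$ for $a=1,2,3$, so there is ACR in $Z$. One eigenvalue is $-1$. The $(a,b)$-block of the Jacobian matrix has negative trace and determinant $6(3a^2-12a+11)$. This equals $12$ at $a=1$ and at $a=3$, so both of these steady states are stable.
\end{example}

\begin{example}[Five reactions in dimension three]\label{ex:five3}
Consider
\[
\{C\to C+Z\to A,\quad 2A\to2C\to2B,\quad A+B\to2C\}
\]
with rate constants $7,7,1,7,49$. On the class $a+b+c=1$, the system is
\[
\dot a=7cz-2a^2-49ab,\qquad \dot b=14c^2-49ab,\qquad \dot z=7c(1-z).
\]
The last equation holds on every class and gives ACR in $Z$. Two steady states are given by $z=1$ and $(a,b,c)=\frac1{22}(14,1,7)$ or $\frac1{29}(7,8,14)$. At each of them, one eigenvalue is $-7c$, and the others are those of
\[
\begin{pmatrix}-7-4a-49b&-7-49a\\-28c-49b&-28c-49a\end{pmatrix}.
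\]
The trace is negative, and the determinants are $1029/22$ and $1029/29$. So both steady states are stable.
\end{example}

\begin{example}[Five reactions in dimension four]\label{ex:five4}
Insert the complex $2Q$ into the last reaction of $G_2$:
\[
\{W\to A+C,\quad W+Z\to B+D,\quad C+D\to2W,\quad A+B\to2Q\to Z\}.
\]
Take rate constants $1,\varepsilon^{-1},\varepsilon^{-1},3,\frac34$. At a positive steady state all five rates are equal, so $z=\varepsilon$ and $cd=\varepsilon w$. Consider the class
\[
z+b+\tfrac q2=2,\qquad w+c+d=\tfrac{55}8,\qquad a-b-c+d=\tfrac{31}8 .
\]
We have
\[
\dot z=\tfrac34q^2-\tfrac{wz}\varepsilon,\qquad
\dot c=w-\tfrac{cd}\varepsilon,\qquad
\dot d=\tfrac{wz-cd}\varepsilon,\qquad
\dot q=6ab-\tfrac32q^2 .
\]
We apply Lemma~\ref{lem:fast} at two points $(w,z,a,b,c,d,q)$ of this class.

At $(3,0,1,1,0,\frac{31}8,2)$, take fast variables $(z,c)$ and slow variables $(w+2c-z,\,q)$. The first slow variable has derivative $w-\frac34q^2$. When $z=c=0$, we have $b=2-\frac q2$ and $a=b+w-3$. Thus
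\[
P_0=\begin{pmatrix}1&-3\\6&-12\end{pmatrix},\qquad
M_0=\begin{pmatrix}-3&0\\0&-31/8\end{pmatrix}.
\]
At $(\frac{27}4,0,\frac92,\frac12,\frac18,0,3)$, take fast variables $(z,d)$ and slow variables $(w+2d+z,\,q)$. The first slow variable has derivative $\frac34q^2-w$. When $z=d=0$, we have $b=2-\frac q2$ and $a=b-w+\frac{43}4$. Thus
\[
P_0=\begin{pmatrix}-1&9/2\\-3&-24\end{pmatrix},\qquad
M_0=\begin{pmatrix}-27/4&0\\27/4&-1/8\end{pmatrix}.
\]
The slow derivatives vanish at both points, and all four matrices are Hurwitz. For small $\varepsilon>0$, we obtain two stable steady states. They are positive, because $z=\varepsilon$ and $cd=\varepsilon w$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main-stab}]
Two stable steady states are nondegenerate, and $\Delta$ has the same sign at both. So $s\ge3$ by Lemma~\ref{lem:KNS} and Theorem~\ref{thm:dim2}. Lemma~\ref{lem:basic}(1) gives $j\ge s+1$, and Theorem~\ref{thm:four} excludes $(s,j)=(3,4)$. Lemma~\ref{lem:deficiency} gives $m\ge s+3$.

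For tightness, Example~\ref{ex:five3} has five reactions and $s=3$. For $s\ge4$, apply (E1) $s-4$ times to Example~\ref{ex:five4} to get $s+1$ reactions. For $s\ge3$, apply (E1) $s-3$ times to Example~\ref{ex:six} to get $s$ species and $s+3$ complexes.
\end{proof}

\begin{remark}[Open sets of rate constants]
In every network that we used for tightness, the steady-state equations determine $z$ for arbitrary rate constants. Nondegenerate steady states and stable steady states persist under perturbation. So in all of these networks the coexistence holds on an open set of rate constants, and requiring this would not change any of the minima we found.
\end{remark}

\section{Discussion}\label{sec:discussion}

For reactions and reactant complexes, Theorem~\ref{thm:main-mss} answers the multistationarity part of Question~\ref{q:main} for all $n$ and $s$. For general networks, each additional conservation law lowers the number of reactants needed~\cite[Section~5.2]{KNS}. For bimolecular networks with $n$ fixed, this stops at about $n/2$ conservation laws. Beyond about $3n/4$ conservation laws, the number rises again.

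Our answer for complexes is not complete. The exact minimum is not determined here when $n=4s-6$ or $n\ge4s-4$. In the second range, the networks of Section~\ref{sec:tight} have $2n-6s+11$ complexes, and we do not know whether this is optimal.

For multistability, Theorem~\ref{thm:main-stab} gives each minimum in each dimension, but different minima are attained by different networks. It would be interesting to know which of them can be attained together, and to find the analogue of $\rho(n,s)$. The smallest open case is whether a network with three species and five reactions can combine ACR with multistability.

\end{document}
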